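\documentclass[12pt]{amsart}
\usepackage{times,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{Geometric formality and the homotopy types of some homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kotschick and Terzi\'c on geometrically formal homogeneous spaces which are not
homotopy equivalent to symmetric spaces or to products of real cohomology spheres. The proof does without the homotopy
classification of sphere bundles, the $J$-homomorphism, tables of homotopy groups, and the classification of homogeneous
spaces with prescribed cohomology.
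\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A Riemannian metric on a closed manifold is called (geometrically) formal if its harmonic forms are closed under the wedge
product. This condition goes back to Sullivan~\cite{Sul} and was developed by Kotschick~\cite{K}. The obvious examples are
compact symmetric spaces, real cohomology spheres, and their products. Kotschick and Terzi\'c found homogeneous examples
which differ from these even up to homotopy.

\begin{thm}{\rm (Kotschick--Terzi\'c~\cite{KT})}\label{t:main}
Let $X$ be one of the following manifolds:
\begin{enumerate}
\item $V_{4}(\R^{2n+1}) = SO(2n+1)/SO(2n-3)$ with $n\geq 3$,
\item $V_3(\R^{2n})=SO(2n)/SO(2n-3)$ with $n\geq 3$,
\item $V_2(\C^n) =SU(n)/SU(n-2)$ with $n\geq 5$,
\item $V_2(\HH^n)=Sp(n)/Sp(n-2)$ with $n\geq 3$,
\item $V_2(\OO^2)=Spin(9)/G_2$,
\item $Spin(10)/Spin(7)$.
\end{enumerate}
Then every homogeneous metric on $X$ is formal, and $X$ does not have the homotopy type of a symmetric space. Unless
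$X=V_3(\R^{2n})$ with $n$ even, it does not have the homotopy type of a product of real cohomology spheres either.
\end{thm}

In (6), the subgroup $Spin(7)\subset Spin(9)\subset Spin(10)$ is the stabilizer of a unit vector in the spin representation
$\Delta=\R^{16}$ of $Spin(9)$, so that $Spin(9)/Spin(7)=S^{15}$.

Formality is the easy part of the theorem, and the work lies in the two statements about homotopy types. In~\cite{KT},
products are excluded in cases (3) and (4) by the James--Whitehead theory of sphere bundles over spheres~\cite{JW} and
Adams's theorem on the Hopf invariant~\cite{Adams}. Case (5) rests on the group $\pi_{14}(S^7)$ and on Mimura's
calculation~\cite{M} of $\pi_{14}(Spin(9))$ and $\pi_{13}(G_2)$. Case (6) combines the non-triviality of the spinor bundle
of $S^9$ with an invariant from~\cite{JW} and the image of the $J$-homomorphism. Cases (1) and (2) are referred to Hsiang
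and Su~\cite{HS}. Symmetric spaces are then excluded family by family, using the classifications of homogeneous spaces due
to Onishchik~\cite{On} and Kramer~\cite{Kramer}.

The closest later work is that of Qian, Tang and Yan~\cite[Theorems~2.1 and~2.3]{QTY} on focal manifolds of isoparametric
hypersurfaces, which covers the question of products of spheres in cases (3)--(6). They handle (3)--(5) together, by
comparison with the tangent bundle of a sphere. Their proofs again depend on the classification in~\cite{JW}, and in case (6)
on Adams's results about the $J$-homomorphism.

The purpose of this paper is to prove Theorem~\ref{t:main} without this machinery. If a sphere bundle from the list had the
homotopy type of a product, it would admit a map to its fibre with degree $\pm1$ on fibres, and we rule out such a map
directly. In cases (3)--(5) one explicit formula turns it into an element of Hopf invariant one, and the few lines of
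$K$-theory due to Adams and Atiyah~\cite{AA}, which we include, finish the argument. In case (6) the map contradicts an Adem
relation. Symmetric spaces are excluded for all six families at once, because very few spaces in Cartan's list are
$2$-connected and have Euler characteristic zero. No homotopy group beyond $\pi_2$ has to be computed or looked up.

In Section~\ref{s:formal} we determine the real cohomology and prove formality. The argument for formality is essentially
the one in~\cite{KT}. Section~\ref{s:prod} deals with products. For the real Stiefel manifolds we use Steenrod squares, as
Hsiang and Su did, and write out the short calculation that is needed. In Section~\ref{s:sym} we exclude symmetric spaces
and complete the proof.

\section{Cohomology and formality of the examples}\label{s:formal}

In this section we write each of our spaces as a fibre bundle, and deduce the first assertion of Theorem~\ref{t:main}.

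Let $\F$ be $\C$, $\HH$ or $\OO$, let $d=\dim_{\R}\F$, and let $n\geq 2$. For $x,y\in\F^n$ put
$\langle y,x\rangle=\sum_i y_i\bar x_i\in\F$. The identity $(\lambda x_i)\bar x_i=\lambda|x_i|^2$ holds in all three
algebras. So for a unit vector $x$ we have $\langle\lambda x,x\rangle=\lambda$, and with
$E_x=\{y \mid \langle y,x\rangle=0\}$ we obtain an $\R$-linear isomorphism
\begin{equation}\label{split}
\F^n\longrightarrow \F\oplus E_x \ , \qquad y\longmapsto \big(\langle y,x\rangle,\ y-\langle y,x\rangle x\big) \ .
\end{equation}
The $E_x$ form a vector bundle over $S^{dn-1}$, whose unit sphere bundle is $V_2(\F^n)$.

\begin{rem}
For $\F=\OO$ this is James's definition~\cite{James}. We recall why $V_2(\OO^2)=Spin(9)/G_2$, cf.~\cite{Kramer}. The Hopf map
$h(u,v)=(|u|^2-|v|^2,2v\bar u)$ from $\Delta=\OO^2$ to $\R^9$ is $Spin(9)$-equivariant, and $|h(z)|=|z|^2$. In terms of
$z_i=(x_i,y_i)$, the equations for $V_2(\OO^2)$ read $h(z_1)=-h(z_2)\in S^8$. Now $Spin(9)$ is transitive on $S^8$, and
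$Spin(8)$ is transitive on $h^{-1}(1,0)\times h^{-1}(-1,0)=S^7\times S^7$ with isotropy group $G_2$,
see~\cite[Chapter~14]{Harvey}.
\end{rem}

\begin{prop}\label{p:coh}
Every space $X$ in Theorem~\ref{t:main} is $2$-connected and has the real cohomology of $S^a\times S^b$, where $a,b\geq 5$
are distinct odd numbers, not both congruent to $1$ modulo $4$. In cases {\rm (3)--(6)}, $X$ is an $S^a$-bundle over $S^b$,
its integral homology is free, and the fibre generates $H_a(X;\Z)$.
\end{prop}
\begin{proof}
Forgetting vectors of a frame, or projecting to $Spin(10)/Spin(9)$ in the last case, gives the following bundles:
$$
\begin{array}{c|c|c|c}
X & \text{fibre} & \text{base} & (a,b) \\ \hline
V_4(\R^{2n+1}) & V_2(\R^{2n-1}) & V_2(\R^{2n+1}) & (4n-5,\,4n-1)\\
V_3(\R^{2n}) & V_2(\R^{2n-1}) & S^{2n-1} & (4n-5,\,2n-1)\\
V_2(\F^n) & S^{dn-d-1} & S^{dn-1} & (dn-d-1,\,dn-1)\\
Spin(10)/Spin(7) & S^{15} & S^9 & (15,\,9)
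\end{array}
$$
For $k\geq 2$ the unit tangent bundle $V_2(\R^{2k+1})$ of $S^{2k}$ is $2$-connected, and it is a real cohomology sphere by
the Gysin sequence. Thus fibre and base are $2$-connected real cohomology spheres of dimensions $a$ and $b$. As the base has
no cohomology in the even degree $a+1$, the spectral sequence collapses. In the last two rows the same holds over $\Z$.
The conditions on $a$ and $b$ are read off from the table.
\end{proof}

\begin{prop}\label{p:formal}
Every homogeneous metric on one of these spaces is formal.
\end{prop}
\begin{proof}
The identity component of the isometry group is transitive. It preserves harmonicity and acts trivially on cohomology, so it
fixes every harmonic form. The harmonic forms are spanned by $1$, the volume form, and two forms $\alpha$, $\beta$ of odd
degrees $a$, $b$. Hence the only product to check is $\alpha\wedge\beta$. This is an invariant form of top degree, and so is
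a constant multiple of the volume form.
\end{proof}

\section{Obstructions to product decompositions}\label{s:prod}

In this section we prove the last assertion of Theorem~\ref{t:main}. If $X$ is homotopy equivalent to a product of real
cohomology spheres, then by the K\"unneth formula there are exactly two factors $A$ and $B$, with the real cohomology of
$S^a$ and of $S^b$.

\begin{prop}\label{p:retract}
If this happens in one of the cases {\rm (3)--(6)}, then there is a map $r\colon X\to S^a$ which has degree $\pm 1$ on each
fibre of $X\to S^b$.
\end{prop}
\begin{proof}
As a homotopy retract of $X$, the space $A$ is simply connected, has the homotopy type of a CW complex, and has free integral
homology. Hence $A\simeq S^a$. The projection $r\colon X\to A\simeq S^a$ is surjective on integral homology, and
$H_a(X;\Z)$ is generated by any fibre.
\end{proof}

We begin with the complex, quaternionic and octonionic Stiefel manifolds.

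\begin{thm}\label{t:div}
In cases {\rm (3)--(5)}, the manifold $X=V_2(\F^n)$ is not homotopy equivalent to a product of real cohomology spheres.
\end{thm}
\begin{proof}
In these cases $dn=2k$ with $k\geq 5$. Suppose that $r$ is as in Proposition~\ref{p:retract}. Extend it radially to
norm-preserving maps $r_x\colon E_x\to\R^{2k-d}$, and define
\begin{gather*}
\mu\colon S^{2k-1}\times S^{2k-1}\longrightarrow (\F\oplus\R^{2k-d})\setminus\{0\}\simeq S^{2k-1} \ , \\
\mu(x,y)=\big(\langle y,x\rangle,\ r_x(y-\langle y,x\rangle x)\big) \ .
\end{gather*}
For fixed $x$ this is the isomorphism~\eqref{split} followed by $\mathrm{id}\times r_x$, so it avoids $0$ and has degree
$\pm1$. Since $\mu(x,x)=(1,0)$ is constant, the degrees of $\mu$ in its two variables add up to zero. Thus both are $\pm 1$.

The Hopf construction on a map of bidegree $(p,q)$ is a map $S^{4k-1}\to S^{2k}$ of Hopf invariant $\pm pq$,
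see~\cite[Chapter~I, \S5]{SE}. So $\mu$ gives a map of Hopf invariant $\pm 1$, and we conclude as in~\cite{AA}. The reduced
complex $K$-theory of its mapping cone has a basis $u$, $u^2$, on which the Adams operations act by
$$
\psi^j(u)=j^ku+m_ju^2 \ , \qquad \psi^j(u^2)=j^{2k}u^2 \ , \qquad m_j\in\Z \ .
$$
Here $m_2$ is odd, because $\psi^2(u)\equiv u^2 \pmod 2$. From $\psi^2\psi^3=\psi^3\psi^2$ we get
$3^k(3^k-1)m_2=2^k(2^k-1)m_3$, whence $3^k\equiv 1\pmod{2^k}$. But for $k\geq 5$ the order of $3$ modulo $2^k$ is
$2^{k-2}>k$, a contradiction.
\end{proof}

\begin{rem}
That the obstruction for $\F=\C,\HH$ is a Hopf invariant was discovered by James and Whitehead~\cite{JW}. The formula for $\mu$ adapts the
classical proof that a parallelizable sphere is an $H$-space. It makes explicit the comparison with $TS^{2k-1}$ which
in~\cite{QTY} is carried out by means of the $J$-homomorphism.
\end{rem}

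We turn to case (6). For the rest of this section, cohomology has coefficients in $\Z_2$. We need two general facts about
spherical fibrations over CW complexes. First, a fibrewise map of degree $\pm1$ on the fibres is a fibre homotopy
equivalence~\cite{Dold}. Second, these fibrations have a classifying space~\cite{St}, so that a fibration extends over a cell
if it is fibre homotopy trivial on the attaching sphere.

The Stiefel--Whitney classes of a spherical fibration are defined by $Sq^iU=w_iU$, where $U$ is the Thom class. Add the Adem
relations $Sq^2Sq^8=Sq^{10}+Sq^9Sq^1$ and $Sq^4Sq^6=Sq^{10}+Sq^8Sq^2$, and apply the sum to $U$. This shows that
\begin{equation}\label{adem}
w_1=\ldots=w_7=0 \quad\Longrightarrow\quad Sq^2w_8=0 \ .
\end{equation}

\begin{thm}\label{t:spin}
No product of real cohomology spheres is homotopy equivalent to the manifold $X=Spin(10)/Spin(7)$.
\end{thm}
\begin{proof}
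The subgroup $SU(5)\subset Spin(10)$ is transitive on $S^9$ with isotropy group $SU(4)$. Hence $X\to S^9$ is the sphere
bundle associated with $SU(5)\to S^9$ by the restriction of $\Delta$ to $SU(4)$.

We first compute $w(\Delta)$ in $H^*(BSU(4))=\Z_2[c_2,c_3,c_4]$, which injects into the cohomology of the classifying space of
the maximal torus. The weights of $\Delta$ are $\frac12(\pm t_1\pm t_2\pm t_3\pm t_4)$. Since $\sum t_i=0$ on this torus, the
non-zero ones become $\pm t_i$ for $i\leq 4$ and $\pm(t_i+t_4)$ for $i\leq 3$. Put
$f(z)=\prod_i(z+t_i)=z^4+c_2z^2+c_3z+c_4$. Modulo $2$ we have $f(t_4)=0$, and $f(z)+c_4$ is additive in $z$. Therefore
\begin{equation}\label{sw}
w(\Delta)=f(1)f(1+t_4)=(1+c_2+c_3+c_4)(1+c_2+c_3)=1+(c_2^2+c_4)+\ldots \ ,
\end{equation}
where the omitted terms have degree at least $12$. (The Stiefel--Whitney classes of $\Delta$ are well known, see for
example~\cite{F}.)

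Now realize $BSU(4)$ as the sphere bundle of the universal $\C^5$-bundle over $BSU(5)$, and let
$$
Y=BSU(4)\cup D^{10}
$$
be its union with one fibre of the disc bundle. The Chern classes $c_2,\ldots,c_5$ pull back to $Y$. The Euler class $c_5$ is
non-zero on $Y$: it is the image of the Thom class, which generates $H^{10}(Y,BSU(4))$, and this group injects into
$H^{10}(Y)$ because $H^9(BSU(4))=0$.

The sphere bundle of $\Delta$ over $BSU(4)$ restricts to $X\to S^9$ over $\partial D^{10}$. If the theorem were false, the map
$r$ of Proposition~\ref{p:retract} would give a fibre homotopy trivialization of this restriction. The sphere bundle of
$\Delta$ would then extend to a spherical fibration over $Y$. As $H^i(Y)\to H^i(BSU(4))$ is injective for $i\leq 9$,
equation~\eqref{sw} shows that the extension has $w_1=\ldots=w_7=0$ and $w_8=c_2^2+c_4$. In $H^*(BSU(5))$ we have
$Sq^2(c_2^2)=0$ and, by the splitting principle, $Sq^2c_4=c_1c_4+c_5=c_5$. Thus $Sq^2w_8=c_5\neq 0$ on $Y$,
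contradicting~\eqref{adem}.
\end{proof}

Finally we consider the real Stiefel manifolds. According to Borel~\cite{Borel}, see also~\cite[Chapter~IV]{SE}, there are
classes $x_i\in H^i(V_k(\R^m))$, for $m-k\leq i<m$, whose square-free monomials form a basis of the cohomology, and
$Sq^jx_i=\binom{i}{j}x_{i+j}$ for $i+j<m$.

\begin{thm}{\rm (Hsiang--Su~\cite{HS})}\label{t:real}
In case {\rm (1)}, and in case {\rm (2)} with $n$ odd, $X$ is not homotopy equivalent to a product of real cohomology spheres.
\end{thm}
\begin{proof}
Put $l=2n-3\geq 3$. The generators are $x_l$, $x_{l+1}$, $x_{l+2}$, and in case (1) also $x_{l+3}$. Each of them spans the
cohomology in its degree. Suppose that $X\simeq A\times B$, so that $H^*(X)=H^*(A)\otimes H^*(B)$. After interchanging the
factors if necessary, $x_l$ lies in $H^*(A)$, and $B$ has no reduced cohomology in degrees $\leq l$. Mixed products then have
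degree at least $2l+1>l+3$, so every generator lies in $H^*(A)$ or in $H^*(B)$.

Two generators related by a Steenrod square must lie in the same factor. If $n$ is odd, then $l\equiv 3\pmod 4$, and each
generator $x_{l+j}$ equals $Sq^jx_l$. If $n$ is even, then we are in case (1), $l\equiv 1\pmod 4$, and
$$
Sq^1x_l=x_{l+1} \ , \qquad Sq^2x_{l+1}=x_{l+3}=Sq^1x_{l+2} \ .
$$
Either way all generators lie in $H^*(A)$, and $B$ is acyclic over $\Z_2$. Being a homotopy retract of $X$, it has finitely
generated homology, so it is acyclic over $\R$ too. Hence it is not a real cohomology sphere.
\end{proof}

\begin{rem}
Some restriction on $n$ is necessary in case (2). Since $S^7$ is parallelizable, $V_3(\R^8)$ is diffeomorphic to
$S^7\times V_2(\R^7)$.
\end{rem}

\section{Comparison with symmetric spaces}\label{s:sym}

In this section we treat all six families together, using only the properties recorded in the first sentence of
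Proposition~\ref{p:coh}.

A compact homogeneous space $G/H$ has positive Euler characteristic when $G$ and $H$ have equal rank. Deleting these from
Cartan's list~\cite[Chapter~X]{Hel} of irreducible simply connected compact symmetric spaces leaves the odd-dimensional
spheres and the following:
\begin{itemize}
\item[(i)] the simple Lie groups, which have $b_3=1$;
\item[(ii)] $SU(m)/SO(m)$ with $m\geq 3$, $SO(p+q)/(SO(p)\times SO(q))$ with $p,q\geq 3$ odd, and $E_6/(Sp(4)/\{\pm1\})$,
which have $\pi_2(G/H)=\ker(\pi_1(H)\to\pi_1(G))=\Z_2$;
\item[(iii)] $SU(2m)/Sp(m)$ with $m\geq 3$, and $E_6/F_4$, whose real cohomology algebras are exterior on generators of
degrees $5,9,\ldots,4m-3$, respectively $9,17$, see~\cite{Tak}.
\end{itemize}

\begin{prop}\label{p:sym}
If a space $X$ in Theorem~\ref{t:main} is homotopy equivalent to a symmetric space, then it is homotopy equivalent to
$S^a\times S^b$.
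\end{prop}
\begin{proof}
The symmetric space is simply connected, so up to a contractible factor it is a product of irreducible compact ones. Its total
Betti number is $4$. Hence there is either one compact factor, with the real cohomology of $S^a\times S^b$, or there are two,
with the real cohomology of $S^a$ and of $S^b$. Each of them is $2$-connected, has Euler characteristic zero, and has $b_3=0$.
This excludes (i) and (ii). The spaces in (iii) are not real cohomology spheres, and they do not have the real cohomology of
$S^a\times S^b$ because the degrees of their generators are all congruent to $1$ modulo $4$. So the compact factors are spheres.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Formality is Proposition~\ref{p:formal}, and products are excluded by Theorems~\ref{t:div}, \ref{t:spin} and~\ref{t:real}.
By Proposition~\ref{p:sym} it remains to see that $X$ is never homotopy equivalent to $S^a\times S^b$. The only case not
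covered by those three theorems is $X=V_3(\R^{2n})$ with $n$ even. There $H^{2n-3}(X;\Z_2)\neq 0$, although
$0<2n-3<\min\{a,b\}$.
\end{proof}

\bigskip

\end{document}
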